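# Finite Certificates for Almost-Sure Termination of Reversible Polynomial Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almost-sure termination is $\Pi^0_2$-complete, so a proof rule for all probabilistic programs can be complete only relative to an oracle for arithmetic. We remove the oracle for a large class of programs that generalize the two-dimensional random walker. They may use any number of rational variables, any invertible polynomial updates, and strongly connected finite control with probabilistic and demonic choice. They run until they reach a given finite set of states. We show that such a program terminates almost surely only if it is finite-state or is a one- or two-dimensional random walk in disguise. From this we obtain a sound and complete proof rule whose certificates are finite and can be checked by an algorithm. For affine updates without nondeterminism, almost-sure termination is decidable. With nondeterminism it is undecidable, and without invertibility no finite certificates exist. The main tool extends Varopoulos's classification of recurrent groups to all orbits of finitely generated groups of polynomial automorphisms.

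## 1 Introduction

A probabilistic program is *almost-surely terminating* (AST) if it halts with probability one however its nondeterminism is resolved. When a deterministic program halts, its run is a finite witness of that fact. AST has no such witness in general, because the problem is $\Pi^0_2$-complete [KKM19]. The symmetric random walk on $\mathbb Z^2$, stopped at the origin, already shows the difficulty. It has infinitely many reachable states and infinite expected running time, and an arbitrarily small bias destroys its termination.

Majumdar and Sathiyanarayana [MS25] gave a proof rule for AST that is complete relative to arithmetic. The rule asks for a supermartingale and a variant. Its premises are arithmetical sentences, whose truth must be established by other means. Their main example is the planar walker, for which they supply a function by hand. This leaves open which programs have proofs of AST that a machine can find and check.

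We answer this question for *reversible loops*. Such a loop has strongly connected finite control with probabilistic and demonic choice. Each assignment is a polynomial map with a polynomial inverse, such as $x:=2x+y^3z$. The assignments need not commute, and there is no bound on their degrees or on the number of variables. The data are tested only by the exit condition, which asks whether the state lies in a given finite set. A *walker* is a loop whose assignments are translations of $\mathbb Z^k$.

**Theorem 1.1.**

1. *An AST reversible loop either has finitely many reachable states or is covered by a walker of dimension one or two.*
2. *A reversible loop is AST if and only if it has a certificate for Rule 3.1 or Rule 3.2. Certificates are finite objects, and their validity is decidable. In particular, AST is in $\Sigma^0_1$.*
3. *AST is decidable for reversible loops with affine updates and no nondeterminism.*
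4. *AST is $\Sigma^0_1$-hard for two-dimensional walkers with nondeterminism. It is $\Pi^0_2$-complete for loops with arbitrary polynomial updates.*

#### The Structure of Orbits

The updates of a reversible loop generate a group, and the program walks on an orbit of that group. Let $\Gamma$ be a group with a finite generating set $S$, acting on a set that contains a point $x$.

- The pair $(\Gamma,x)$ is *flat* if there are a finite-index subgroup $\Gamma_0$ and a surjective homomorphism $\chi:\Gamma_0\to\mathbb Z^k$, with $k\le 2$, whose kernel is the stabilizer of $x$ in $\Gamma_0$.
- It is *wide* if there are $c>0$ and $\beta\in(\frac12,1)$ such that $\sum_{g\in S}|gF\triangle F|\ge c|F|^\beta$ for all finite $F\subseteq\Gamma x$.

**Theorem 1.2.** *Let $\Gamma$ be a finitely generated group of polynomial automorphisms of $K^d$, where $K$ is a field of characteristic zero, and let $x\in K^d$. Then $(\Gamma,x)$ is flat or wide. Simple random walk on the Schreier graph of $\Gamma x$ is recurrent if and only if $(\Gamma,x)$ is flat.*

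For a group acting on itself, this is Varopoulos's theorem (see [Woe00]). For general actions it is false: groups far from abelian can have faithful recurrent orbits [JNS16]. The obstacle is that stabilizers may be large and may vary along the orbit.

We overcome it by embedding the orbit in a $p$-adic manifold on which the group acts by analytic isometries. Isometries preserve small clusters of points. A finite set with small boundary therefore yields a set of *tuples* with small boundary, and analytic maps can be told apart by their values on tuples.

#### Other Related Work

Complete certificates are now known for $\omega$-regular properties [AGIR26], performance models [LMSS26] and long-run average costs [KMSS26]. As in [MS25], completeness there does not provide an algorithm for checking a certificate. AST is decidable for one-counter Markov decision processes [BBE+10], recursive Markov chains [EY09] and constant probability programs [GGH19]. A spectral criterion is known for linear stochastic differential equations [KMS26]. None of these models has arbitrary non-commuting updates. Guivarc'h and Raja [GR12] characterize recurrent linear groups over local fields. They point out that recurrence on homogeneous spaces is not tied to polynomial growth of the group.

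We use several existing ideas:

- Interpolating iterates by $p$-adic flows is due to Bell [Bel06] and Poonen [Poo14]. Cantat and Xie [CX18] developed it for group actions.
- The averaging argument for isoperimetry is that of Coulhon and Saloff-Coste [CS93].
- Nearest neighbours were used in sum-product estimates by Solymosi [Sol05], and in the ultrametric setting by Bloom and Jones [BJ12].
- Logarithmic Lyapunov functions, and the loss of recurrence when covariances vary, are classical [MPW16, PPS13].
- Our undecidability proof adapts the challenge gadgets of counter games [NPR16].

*Contributions.*

1. We give a proof rule that is complete without an oracle for a class of nonlinear programs with both kinds of choice (Section 3).
2. We classify the recurrent orbits of groups of polynomial automorphisms (Section 4).
3. We give a decision procedure for the affine case, and matching lower bounds (Section 5).

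To our knowledge, these results are new even for linear updates.

## 2 Probabilistic Programs

### 2.1 Syntax and Semantics

**Definition 2.1 (Loops).** A *loop* consists of the following.

- A finite set $L$ of locations and a number $d$ of variables. A *state* is a pair in $L\times\mathbb Q^d$.
- At each location, a nonempty finite set of *actions*. An action is a finite set of *edges* with positive rational probabilities $\Pr(e)$ summing to one. An edge $e$ has a target location and a polynomial *update* $f_e:\mathbb Q^d\to\mathbb Q^d$.
- An initial state $s_0=(\ell_0,x_0)$ and a finite set $H$ of *halting* states.

The directed graph of locations and edges must be strongly connected. The loop is *reversible* if each $f_e$ is given together with a polynomial inverse. It is *purely probabilistic* if each location has one action. It is a *walker* of dimension $k$ if its variables range over $\mathbb Z^k$ and its updates are translations.

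In each step a scheduler chooses an action, an edge $e$ is drawn from that action, and the state moves from $(\ell,x)$ to $(\ell',f_e(x))$, where $\ell'$ is the target of $e$. Schedulers may use the history. They may also randomize, which does not affect AST.

### 2.2 The Termination Problem

A loop is AST if it reaches $H$ with probability one under every scheduler. Let $R$ be the set of states reachable from $s_0$ by paths that avoid $H$. If the loop is AST, then it is AST from every state of $R$.

The *forced* states form the least set that contains $H$ and contains a state whenever each of its actions has an edge into the set. From an unforced state, a scheduler can stay among unforced states forever. So all states of $R$ are forced in an AST loop.

A *finite variant* for a finite set $B$ of states is a function $U:D\to\mathbb N$, on a finite set $D\supseteq B$, with the following property. At each $s\in D\setminus H$, every action has an edge to some $s'\in D$ with $U(s')<U(s)$. Since branching is finite, $B$ has a finite variant exactly when all its states are forced. In that case, from any state of $B$ and under any scheduler, the loop halts within $\max U$ steps with probability bounded away from zero.

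### 2.3 The Orbit Graph

Fix a reversible loop. Join each state to its successors by undirected edges, ignoring $H$. The *orbit graph* $\mathcal O$ is the component of $s_0$. It has bounded degree. For $F\subseteq\mathcal O$, let $\partial F$ be the set of edges with exactly one endpoint in $F$.

Choose a spanning tree of the locations, directed away from $\ell_0$. Let $\tau_\ell$ be the composite of the updates on the tree path to $\ell$. For an edge $e$ from $\ell$ to $\ell'$, put $\gamma_e=\tau_{\ell'}^{-1}f_e\tau_\ell$, and let $\Gamma$ be the group generated by the $\gamma_e$. The map $(\ell,y)\mapsto(\ell,\tau_\ell y)$ identifies $L\times\Gamma x_0$ with $\mathcal O$. In these coordinates $e$ acts by $\gamma_e$, and tree edges act trivially.

**Lemma 2.2.** *Let $\Gamma'\le\Gamma$ have finite index and a finite generating set $S$. There is a constant $C$ such that for every finite $F\subseteq\mathcal O$ some finite $F'\subseteq\Gamma'x_0$ satisfies*
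$$|F|\le C(|F'|+|\partial F|),\qquad \sum_{g\in S}|gF'\triangle F'|\le C|\partial F|.$$
*The constant is computable from words for $S$ and for coset representatives.*

*Proof.* Let $F_\ell\subseteq\Gamma x_0$ be the fibres of $F$, and write $F_0=F_{\ell_0}$. The tree edges give $|F_\ell\triangle F_0|\le|\partial F|$. Hence $|F|\le|L|(|F_0|+|\partial F|)$ and $|\gamma_eF_0\triangle F_0|\le3|\partial F|$.

For some coset representative $\sigma$, the set $F'=\sigma^{-1}F_0\cap\Gamma'x_0$ has at least $|F_0|/[\Gamma:\Gamma']$ elements. For $g\in\Gamma'$ we have $|gF'\triangle F'|\le|\sigma g\sigma^{-1}F_0\triangle F_0|$. This is at most $3|\partial F|$ times the word length of $\sigma g\sigma^{-1}$. ∎

So if $(\Gamma',x_0)$ is wide, then $\mathcal O$ satisfies $|\partial F|\ge c|F|^\beta$ with $\beta>\frac12$. Applied to a loop with one location, over any field, this shows that wideness passes from a finite-index subgroup to the whole group.

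### 2.4 The Boundary Lemma

Let $P$ be the Markov chain on $\mathcal O$ that chooses actions uniformly and ignores $H$. Its locations form an irreducible finite chain, with stationary distribution $\mu>0$. Put $\mu(\ell,x)=\mu(\ell)$. Every update is a bijection, so $\mu$ is an invariant measure for $P$. The flow that $\mu$ sends along any edge of $\mathcal O$ is at least a computable constant $\kappa>0$.

**Lemma 2.3 (Boundary Lemma).** *If a reversible loop is AST, then $|\partial R|\le2|H|/\kappa$.*

*Proof.* Edges directed out of $R$ end in $H$, so their total flow is at most $|H|$. Let $\nu(s)$ be the flow into $s\in R$ from outside $R$, and let $P_R$ be the restriction of $P$ to $R$. On $R$ we have $\mu=\nu+\mu P_R$, hence $\mu\ge\sum_n\nu P_R^n$.

Multiply by the probability of entering $H$ in one step, and sum over $R$. This gives
$$|H|\ge\sum_{s\in R}\nu(s)\,\mathbb P_s[\text{reach }H]=\sum_{s\in R}\nu(s).$$
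So the flow into $R$ is also at most $|H|$. ∎

**Lemma 2.4.** *If $(\Gamma,x_0)$ is wide, then $P$ reaches $H$ almost surely from only finitely many states. In particular, if the loop is AST, then $R$ is finite.*

*Proof.* Apply the isoperimetric inequality to the level sets of a finitely supported $g\ge0$. This gives $\|g\|_{1/\beta}\le C\|\nabla g\|_1$, where $\nabla g$ lists the differences of $g$ along edges. Now replace $g$ by $g^t$ with $t=2\beta/(2\beta-1)$. By Cauchy–Schwarz, $\|g\|_r\le C\|\nabla g\|_2$ for $r=2/(2\beta-1)$.

For a finite set $A\supseteq H\cap\mathcal O$, let $g_A(s)$ be the probability of reaching $H$ before leaving $A$. This function vanishes outside $A$ and is harmonic on $A\setminus H$. Invariance of $\mu$ gives
$$\tfrac\kappa2\|\nabla g_A\|_2^2\le\langle g_A,\,g_A-Pg_A\rangle_\mu\le|H|.$$
So $\|g_A\|_r$ is bounded independently of $A$. Letting $A$ increase to $\mathcal O$ shows that the probability of reaching $H$ lies in $\ell^r(\mathcal O)$. ∎

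## 3 Almost-Sure Termination

### 3.1 The Variant Rule

For finite-state programs we use the rule of McIver and Morgan [MM05], with the variant given as a table.

> **Proof Rule 3.1 (Finite Variant Rule).** Find a finite set $B$ that contains $s_0$ and all successors of states in $B\setminus H$, and find a finite variant for $B$.

By Section 2.2 this rule is sound, and it is complete when $R$ is finite.

### 3.2 Our Rule

The second rule first presents the program as the image of a walker. For maps $h_1,\dots,h_k$ and $z\in\mathbb Z^k$, write $h^z=h_1^{z_1}\cdots h_k^{z_k}$.

**Definition 3.1 (Covers).** A *cover* of dimension $k\in\{1,2\}$ consists of:

- a finite set $Q$, a map $\lambda:Q\to L$, and an element $q_0$ over $\ell_0$;
- for each $q$ and each edge $e$ leaving $\lambda(q)$, an element $q\cdot e\in Q$ over the target of $e$ and a vector $v_{q,e}\in\mathbb Z^k$;
- maps $h_1,\dots,h_k$ and $\theta_q$ for $q\in Q$, given as words in the updates and their inverses;
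- a set $Z\subseteq\mathbb R^d$ that contains $x_0$ and is defined by polynomial equations over $\mathbb Q$.

We require that the graph on $Q$ is strongly connected, that $\theta_{q_0}(x_0)=x_0$, that $h_i(Z)=Z$, that the $h_i$ commute on $Z$, and that
$$f_e\circ\theta_q=\theta_{q\cdot e}\circ h^{v_{q,e}}\quad\text{on }Z.$$

A cover defines a walker on $Q\times\mathbb Z^k$. It starts at $(q_0,0)$, inherits the actions and probabilities of the loop, and moves along $e$ from $(q,z)$ to $(q\cdot e,z+v_{q,e})$. The map
$$\pi(q,z)=(\lambda(q),\theta_qh^zx_0)$$
takes each run of the walker to the run of the loop that uses the same edges.

> **Proof Rule 3.2 (Walker Rule).** Find
>
> 1. a cover, and a finite set $H'$ of walker states with $\pi(H')\subseteq H$;
> 2. a finite set $B\supseteq H'$ and a *tail* $T=Q\times(\Omega\cap\mathbb Z^k)$ such that $B\cup T$ contains $(q_0,0)$ and all successors of states in $(B\cup T)\setminus H'$. Here $\Omega$ is $\{|z|>\rho\}$ for an integer $\rho$, or, if $k=1$, it may be $\{z>\rho\}$ or $\{z<-\rho\}$;
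> 3. functions $u_q:\mathbb R^k\to[1,\infty)$, semialgebraic over $\mathbb Q$, that tend to infinity as $|z|\to\infty$ in $\Omega$ and satisfy
> $$\prod_{e\in a}u_{q\cdot e}(z+v_{q,e})^{\Pr(e)}<u_q(z)$$
> for every $q$, every action $a$ at $q$, and every $z\in\Omega$;
> 4. a finite variant for $B$ in the walker with halting set $H'$.

The function $\log u$ is the supermartingale. Stating its inequality for geometric means keeps the condition semialgebraic.

**Lemma 3.2 (Soundness).** *Rule 3.2 is sound, and it is decidable whether a given certificate satisfies it.*

*Proof.* Only finitely many states of $T$ have a successor outside $T$, so (2) is a finite check. Every other condition is a finite check or a first-order sentence over the ordered field of reals. Such sentences are decidable by Tarski's theorem.

Fix a scheduler. Until it meets $H'$, the walker stays in $B\cup T$. Started in $T$ and stopped on entering $B$, the process $\log u$ is a nonnegative supermartingale. So, almost surely, it converges and its expected one-step decrements have a finite sum.

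A run that never enters $B$, and along which $\log u$ converges, stays in a finite subset of $T$. On that subset the expected decrements are bounded away from zero. Such runs therefore have probability zero.

Hence the walker almost surely reaches $H'$ or visits $B$ infinitely often. By (4), it reaches $H'$ almost surely. The loop has halted by then. ∎

Completeness needs a cover and a supermartingale. We construct them in turn.

**Lemma 3.3.** *If $(\Gamma,x_0)$ is flat with $k\in\{1,2\}$, then there is a cover for which $\pi$ is finite-to-one and the orbit graph of the walker is all of $Q\times\mathbb Z^k$.*

*Proof.* Choose $h_i\in\Gamma_0$ that $\chi$ maps to the standard basis. Choose representatives $\sigma_c$ of the cosets $c\in\Gamma/\Gamma_0$, with the identity representing $\Gamma_0$. Put $Q=L\times\Gamma/\Gamma_0$, $q_0=(\ell_0,\Gamma_0)$ and $\theta_{(\ell,c)}=\tau_\ell\sigma_c$.

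For an edge $e$ from $\ell$ to $\ell'$, write $\gamma_e\sigma_c=\sigma_{c'}\gamma$ with $\gamma\in\Gamma_0$. Put $(\ell,c)\cdot e=(\ell',c')$, with displacement $\chi(\gamma)$.

Let $Z$ be the real zero set of all rational polynomials that vanish on $\Gamma_0x_0$. It is invariant under $\Gamma_0$. The kernel of $\chi$ is normal in $\Gamma_0$ and fixes $x_0$, so it fixes $\Gamma_0x_0$ pointwise. The required identities therefore hold on $\Gamma_0x_0$, and hence on $Z$. Since $z\mapsto h^zx_0$ is injective, $\pi$ is finite-to-one.

The graph on $L\times\Gamma$ in which $e$ acts by $\gamma_e$ is connected. It maps onto $Q\times\mathbb Z^k$ by $(\ell,\sigma_c\gamma)\mapsto(\ell,c,\chi(\gamma))$, so the latter graph is connected too. Finally, every closed walk in $L$ permutes the finitely many cosets. Repeating such walks shows that every edge of $Q$ lies on a directed cycle, so $Q$ is strongly connected. ∎

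**Lemma 3.4.** *Suppose that a walker of dimension $k\in\{1,2\}$ has orbit graph $Q\times\mathbb Z^k$, is AST, and has infinite $R$. Then there are a tail $T\subseteq R$, with $R\setminus T$ finite, and functions $u_q$ as in Rule 3.2(3).*

*Proof.* By connectedness and translation invariance, paths of bounded length join $(q,z)$ to $(q_0,z)$, and join $(q_0,z)$ to its lattice neighbours. By Lemma 2.3, $\partial R$ is finite. So $R$ agrees with a tail up to a finite set. If $k=1$, we treat the half-lines contained in $R$ separately, and by symmetry we consider the positive one.

Write $\mathbb E_a[\Delta c]$ for the expected change of a function $c$ under action $a$. Let $\Phi$ be the polytope of *frequencies*: probability vectors $\varphi$ on the actions such that $\sum_a\varphi_a\mathbb E_a[\Delta c]=0$ for all $c:Q\to\mathbb R$.

A frequency defines a scheduler on the locations in its support, which picks actions in proportion to $\varphi$. The resulting chain on locations is irreducible if $\varphi$ is a vertex of $\Phi$ or is strictly positive. Strictly positive frequencies exist because $Q$ is strongly connected.

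For a rational vector $b=(b_a)$, linear programming duality gives
$$\max_{\varphi\in\Phi}\langle\varphi,b\rangle=\min_c\max_a\,(b_a+\mathbb E_a[\Delta c]),$$
with a rational minimizer. We use the following consequence.

> (D) If $\langle\varphi,b\rangle$ is $\le0$, respectively $=0$ or $>0$, for all $\varphi\in\Phi$, then some rational $c$ makes $b_a+\mathbb E_a[\Delta c]$ satisfy the same relation for all $a$.

The equality case follows from the first case by averaging against a strictly positive frequency. The strict case follows by applying duality to $-b$.

*Step 1: drift.* Let $\xi$ be any nonzero vector if $k=2$, and let $\xi=1$ if $k=1$. Suppose that some frequency has positive mean displacement in direction $\xi$. Then some vertex of $\Phi$ does. Under its scheduler, $\langle\xi,z\rangle\to\infty$ almost surely, by the law of large numbers. A run started far enough in direction $\xi$ therefore avoids $H$ with positive probability. Such starting states lie in $R$, which contradicts AST.

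By (D), there is a rational $c:Q\to\mathbb R^k$ such that $w=z+c(q)$ satisfies $\mathbb E_a[\Delta w]\le0$ for all $a$ if $k=1$, and $\mathbb E_a[\Delta w]=0$ for all $a$ if $k=2$.

*Step 2: nondegeneracy.* Put $\Sigma_a=\mathbb E_a[\Delta w\,\Delta w^\top]$ and $\Sigma(\varphi)=\sum_a\varphi_a\Sigma_a$. If $\Sigma(\varphi)\xi=0$ with $\xi\ne0$, then $\langle\xi,w\rangle$ is constant under the scheduler of $\varphi$. A run started far away then never halts. So every $\Sigma(\varphi)$ is positive definite.

*Step 3: the matrices $\Sigma(\varphi)$ are proportional.* This is trivial for $k=1$. Suppose it fails for $k=2$. Strictly positive frequencies are dense in $\Phi$, so it fails for two strictly positive frequencies $\varphi_+$ and $\varphi_-$. After a linear change of coordinates,
$$\Sigma(\varphi_\pm)=I\pm\Theta,\qquad\Theta=\mathrm{diag}(t_1,t_2),\quad t_1\ne t_2.$$
In polar coordinates $(r,\vartheta)$ for $w$, let $\Lambda=\log r+\varepsilon\cos4\vartheta$. Then
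$$r^2\max_\pm\mathrm{tr}\big((I\pm\Theta)D^2\Lambda\big)=-16\varepsilon\cos4\vartheta+\big|(t_2-t_1)\cos2\vartheta+O(\varepsilon)\big|.$$
At every angle, either $\cos4\vartheta\le-\frac12$ or $|\cos2\vartheta|\ge\frac12$. So the right side is at least $8\varepsilon$ when $\varepsilon>0$ is small.

Put $Y=e^{-\alpha\Lambda}$. We have $D^2Y=-\alpha Y(D^2\Lambda-\alpha\nabla\Lambda\nabla\Lambda^\top)$. For small $\alpha>0$ it follows that
$$\min_\pm\mathrm{tr}\big((I\pm\Theta)D^2Y\big)\le-4\alpha\varepsilon\,Y/r^2.$$

Consider the scheduler that works in blocks of $n$ steps. At the start of a block it picks the minimizing sign and then follows $\varphi_\pm$. The increment of $w$ over a block has mean zero and size $O(n)$. Its second moment is $n(I\pm\Theta)+O(1)$, by the Poisson equation for an irreducible finite chain. For $r$ large compared with $n$, Taylor's formula bounds the expected change of $Y$ by
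$$Yr^{-2}\big(-2\alpha\varepsilon n+O(1)+O(n^3/r)\big).$$

Fix $n$ large. Then fix $r_0$ so large that this bound is negative for $r\ge r_0$, and that a block starting there meets neither $H$ nor $w=0$. The function $Y$ tends to zero at infinity and has a positive lower bound on $0<r<r_0$. By optional stopping, a run started far away has $r\ge r_0$ at the start of every block with positive probability. This contradicts AST.

*Step 4: the supermartingale.* Let $\Sigma_0=\Sigma(\varphi_0)$ for a rational frequency $\varphi_0$, and put $b_a=\frac1k\mathrm{tr}(\Sigma_0^{-1}\Sigma_a)$. By Steps 2 and 3, for every frequency, $b_a$ has positive average and $\Sigma_a-b_a\Sigma_0$ has average zero. Applying (D) to $b$ and to each matrix entry, we obtain rational symmetric matrices $M(q)$ and numbers $b'_a>0$ with
$$\Sigma_a+\mathbb E_a[\Delta M]=b'_a\Sigma_0.$$

Now let $r=(w^\top\Sigma_0^{-1}w)^{1/2}$ and $f=\log(r-\sqrt r)$. Expanding $f=\log r-r^{-1/2}-\frac12r^{-1}-\cdots$ shows that $\mathrm{tr}(\Sigma_0D^2f)\le-\frac14r^{-5/2}$ for $r>1$, in both dimensions. For large $|z|$, define
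$$u_q(z)=(r-\sqrt r)\Big(1+\tfrac12\mathrm{tr}\big(M(q)D^2f(w)\big)\Big),$$
and put $u_q=1$ elsewhere. These functions are semialgebraic, because the derivatives of $f$ are.

The $j$-th derivatives of $f$ are $O(r^{-j})$ for $j\ge1$. Hence
$$\mathbb E_a[\Delta\log u]=\langle\mathbb E_a[\Delta w],\nabla f\rangle+\tfrac12b'_a\,\mathrm{tr}(\Sigma_0D^2f)+O(r^{-3}).$$
The first term is at most zero by Step 1. The sum is therefore negative for all sufficiently large real $z$ in the region considered. It remains to choose $\rho$ large. ∎

**Lemma 3.5 (Completeness).** *Every AST reversible loop has a certificate for Rule 3.1 or Rule 3.2.*

*Proof.* If $R$ is finite, Rule 3.1 applies. Otherwise $(\Gamma,x_0)$ is not wide, by Lemma 2.4. So it is flat, by Theorem 1.2, and $k\ge1$ because the orbit is infinite.

Take the cover from Lemma 3.3 and the finite halting set $H'=\pi^{-1}(H)$. The walker is AST, and its reachable set $R'$ is infinite. Lemma 3.4 supplies $T$ and $u$. Put $B=(R'\setminus T)\cup H'$. All states of $B$ are forced, so $B$ has a finite variant. ∎

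Together with Theorem 1.2, this proves parts 1 and 2 of Theorem 1.1.

**Example 3.6 (Three planar walks).** Start at $(1,1)$ and halt at the origin.

For the symmetric walk, the trivial cover and $u=r-\sqrt r$ (for large $r$) give a certificate. The rule requires the supermartingale inequality only on a tail, which is useful even here. The function $\sqrt{\ln(1+r)}$, proposed in the arXiv version of [MS25], violates it at $(1,1)$: its value there is $0.938\ldots$, while its mean over the neighbours is $0.958\ldots$.

Next choose uniformly among $(x,y)\mapsto(x\pm1,\,y\pm2x+1)$ and $(x,y)\mapsto(x,y\pm1)$. These maps are translations in the coordinates $(x,y-x^2)$, so the loop is AST.

Finally, choose among $x:=x\pm1$ and $y:=y\pm x$, with any positive probabilities. Every finite-index subgroup contains a commutator that is a nonzero vertical translation. So the orbit is not flat. Since $R$ is infinite, this loop is not AST.

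## 4 Orbits of Polynomial Automorphisms

We now prove Theorem 1.2. Throughout, $c$ and $C$ denote positive constants that may change between occurrences. They never depend on the finite set $F$ or the scale $N$.

### 4.1 Reduction to Analytic Flows

Let $p$ be an odd prime. Write $|\cdot|$ for the $p$-adic absolute value, and for the maximum norm on vectors. Let $\mathbb Z_p\langle y\rangle$ and $\mathbb Q_p\langle y\rangle$ be the rings of power series whose coefficients tend to zero, and let $\|h\|$ be the largest absolute value of a coefficient of $h$. Let $\mathcal D_n$ consist of the $g\in\mathbb Z_p\langle y_1,\dots,y_n\rangle^n$ that are congruent to the identity modulo $p$, coefficient by coefficient.

**Theorem 4.1 ([Poo14]; see also [Bel06]).** *For $g\in\mathcal D_n$ there is a series $g^t(y)\in\mathbb Z_p\langle y,t\rangle^n$ that equals the $t$-th iterate of $g$ for every $t\in\mathbb N$.*

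By density, $g^{s+t}=g^sg^t$ for all $s,t\in\mathbb Z_p$. Series with integral coefficients are $1$-Lipschitz. So each $g^t$ is an isometry of $\mathbb Z_p^n$, and $|g^ty-g^{t'}y|\le|t-t'|$.

The flow has vector field $X_g=\partial_tg^t|_{t=0}$. It satisfies
$$X_{g^j}=jX_g,\qquad X_{\gamma g\gamma^{-1}}(\gamma y)=D\gamma(y)X_g(y).$$
Viewing $X_g$ as a derivation, the expansion of the flow in $t$ is $\sum_jt^jX_g^j(y)/j!$. Hence $g$ preserves every coordinate subspace to which $X_g$ is tangent, and fixes every zero of $X_g$. Conversely, if $gy=y$, then $g^ty$ is constant by density, so $X_g(y)=0$.

**Lemma 4.2.** *In the setting of Theorem 1.2, there are a finite-index subgroup $\Gamma_1$, an odd prime $p$, an integer $m\ge0$, and a homomorphism from $\Gamma_1$ onto a group $G\subseteq\mathcal D_m$ such that:*

1. *the orbit $\Gamma_1x$ is equivariantly identified with $G\cdot0$;*
2. *the vectors $X_g(0)$, for $g\in G$, span $\mathbb Q_p^m$.*

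*Proof.* A finitely generated subring of a field of characteristic zero embeds in $\mathbb Z_p$ for infinitely many $p$ [Cas76]. So we may assume that $x=0$ and that the generators and their inverses have coefficients in $\mathbb Z_p$.

For $j\ge1$, the elements with $g(0)\equiv0\pmod{p^{j+1}}$ and $Dg(0)\equiv I\pmod p$ form a subgroup of finite index. For these elements, $p^{-j}g(p^jy)$ lies in $\mathcal D_d$. Call this change of subgroup and coordinates a *zoom*. After one zoom, we have $\Gamma\subseteq\mathcal D_d$.

Let $T_y$ be the span of the vectors $X_g(y)$, for $g\in\Gamma$. Since $D\gamma(y)T_y=T_{\gamma y}$, its dimension $m$ is constant along the orbit of $0$. Choose $g_1,\dots,g_m$ whose vector fields give a basis of $T_0$, and put $\psi(t)=g_1^{t_1}\cdots g_m^{t_m}(0)$.

For $t\in\mathbb Z^m$, the columns of $D\psi(t)$ lie in $T_{\psi(t)}$. So for every $g$, the matrix $\big(D\psi(t)\mid X_g(\psi(t))\big)$ has rank at most $m$. By density this holds for all $t\in\mathbb Z_p^m$. Near $0$, the map $\psi$ therefore parametrizes an $m$-dimensional submanifold to which all the $X_g$ are tangent.

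After a coordinate change in $\mathrm{GL}_d(\mathbb Z_p)$, this submanifold is locally the graph of a convergent series $\omega$ with $\omega(0)=0$ and $D\omega(0)=0$. A sufficiently deep zoom puts the components of $\omega$ in $p\mathbb Z_p\langle y\rangle$. Conjugating by $(y,y')\mapsto(y,y'-\omega(y))$, which lies in $\mathcal D_d$, turns the graph into $\mathbb Z_p^m\times\{0\}$.

All the vector fields are tangent to this subspace, so the group preserves it. Let $G$ be the restricted group. Passing to finite index has not changed the span at $0$, because $X_{g^j}=jX_g$. ∎

Suppose that $G$ has a finite-index subgroup isomorphic to $\mathbb Z^k$ with $k\le2$. That subgroup acts on its orbit through an abelian quotient acting freely. Passing to a torsion-free subgroup of finite index in the quotient shows that $(\Gamma,x)$ is flat.

From now on we assume that $G$ has no such subgroup, and we prove wideness. In particular, $m\ge1$.

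Choose $g_1,\dots,g_m\in G$ whose vector fields are independent at $0$, and abbreviate $g^t=g_1^{t_1}\cdots g_m^{t_m}$. Let $\rho=1/N_0$, where $N_0$ is a sufficiently large power of $p$. For $|y|,|t|,|t'|\le\rho$ we have
$$g^ty-g^{t'}y=\sum_i(t_i-t_i')X_{g_i}(0)+O(\rho|t-t'|),$$
and hence
$$|g^ty-g^{t'}y|\ge c|t-t'|.\tag{1}$$

Let $\mathbb B=\{|y|\le\rho\}$, and let $G_\rho$ be its stabilizer in $G$. This subgroup has finite index and contains the $N_0$-th power of every element. Its orbit of $0$ lies in $\mathbb B$, and is infinite by (1).

Measure word length with respect to a finite generating set $S$ of $G_\rho$. For a nonempty finite subset $F$ of the orbit, write $|\partial F|=\sum_{g\in S}|gF\triangle F|$. Then $|\partial F|\ge1$, and
$$|\gamma F\triangle F|\le\mathrm{length}(\gamma)\,|\partial F|.\tag{2}$$
By Lemma 2.2, it suffices to prove $|\partial F|\ge c|F|^\beta$ for some $\beta>\frac12$.

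We use the following averaging argument of [CS93].

> (Av) Let $\mathcal T$ be a finite subset of a $G_\rho$-set, and let $A\subseteq G_\rho$ be finite with $|A|\ge2|\mathcal T|$. Suppose that $\gamma\mapsto\gamma\tau$ is injective on $A$ for each $\tau\in\mathcal T$. Then $|\gamma\mathcal T\setminus\mathcal T|\ge|\mathcal T|/2$ for some $\gamma\in A$.

Indeed, each $\tau$ is moved out of $\mathcal T$ by at least half of $A$.

If $m\ge3$, apply (Av) to $\mathcal T=F$ and to the elements $g_1^{t_1}g_2^{t_2}g_3^{t_3}$ with $t\in N_0\{0,\dots,N-1\}^3$, where $N=\lceil(2|F|)^{1/3}\rceil$. Injectivity follows from (1). Then (2) gives $|\partial F|\ge c|F|^{2/3}$.

The remaining cases are $m=1$ and $m=2$.

### 4.2 Separating Group Elements

Fix an integer $J\ge1$. If $m=1$, a *grid* is a tuple of $J+1$ distinct points of $\mathbb B$. If $m=2$, it is a tuple $(g^ty)_{t\in I^2}$, where $y\in\mathbb B$ and $I$ is a set of $J+1$ elements of $N_0\mathbb Z_p$.

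Call a nonzero $h\in\mathbb Q_p\langle y\rangle^m$ *$(J,\eta)$-tame* if it has a coefficient of total degree at most $J$ whose absolute value is at least $\eta\|h\|$.

**Lemma 4.3.** *Given $J$ and $\eta>0$, if $\rho$ is small enough, then no $(J,\eta)$-tame map vanishes on a grid.*

*Proof.* Take a divided difference of a series $\tilde h$, of any multi-order, at nodes of absolute value at most $\rho$. It differs from the coefficient of that multi-order by at most $\rho\|\tilde h\|$. One checks this on monomials, whose divided differences are products of complete homogeneous polynomials in the nodes.

Suppose $h$ vanishes on a grid. If $m=1$, its divided differences of order at most $J$ vanish. So its coefficients of degree at most $J$ are bounded by $\rho\|h\|$.

If $m=2$, apply the same argument to $\tilde h_y(t)=h(g^ty)$, which vanishes on $I^2$. We have $\|\tilde h_y\|\le\|h\|$ and $\|\tilde h_y-\tilde h_0\|\le\rho\|h\|$. So the coefficients of $\tilde h_0$ of degree at most $J$ are bounded by $\rho\|h\|$. The fixed map $t\mapsto g^t0$ sends $0$ to $0$ and has invertible derivative there. Composition with it is thus an invertible linear map on $J$-jets, and the corresponding coefficients of $h$ are bounded by $C\rho\|h\|$.

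Both bounds contradict tameness when $\rho$ is small. ∎

**Lemma 4.4.** *One can choose $J$ and $\rho$ so that the following holds. For every $N\ge1$ there is a set $A_N\subseteq G_\rho$ of at least $cN^3$ elements, each of length at most $CN$, no two of which agree on any grid.*

*Proof.* Let $\mathfrak g$ be the $\mathbb Q_p$-span of the vector fields $X_g$, for $g\in G$.

Suppose first that $\dim\mathfrak g\ge3$. Choose $f_1,f_2,f_3\in G$ with linearly independent vector fields. Choose $J$ so that their $J$-jets at $0$ are independent. Then, for some $\eta>0$, the $J$-jet of $\sum a_iX_{f_i}$ has norm at least $\eta|a|$ for all $a$.

Put $\Psi_a=f_1^{a_1}f_2^{a_2}f_3^{a_3}$. This is a series in $(y,a)$ with integral coefficients. For $|a|,|a'|\le\rho$,
$$\Big\|\Psi_a-\Psi_{a'}-\sum_i(a_i-a_i')X_{f_i}\Big\|\le\rho|a-a'|,\qquad\|\Psi_a-\Psi_{a'}\|\le|a-a'|.$$
If $\rho<\eta$ and $a\ne a'$, the difference $\Psi_a-\Psi_{a'}$ is therefore $(J,\eta)$-tame. By Lemma 4.3 we may take $A_N=\{\Psi_a:a\in N_0\{0,\dots,N-1\}^3\}$.

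Now suppose that $\dim\mathfrak g\le2$. By finite dimensionality, there are $J$ and $\eta$ such that every nonzero element of $\mathfrak g$ is $(J,\eta)$-tame. Choose $\rho$ by Lemma 4.3. If $\gamma$ and $\gamma'$ agree on a grid, then $X_{\gamma^{-1}\gamma'}$ vanishes on it. So this vector field is zero, and $\gamma=\gamma'$.

Take $A_N$ to be the ball of radius $N$ in $G_\rho$. Gromov's theorem, in the form of [DW84], says that a finitely generated group whose growth is polynomially bounded along a subsequence is virtually nilpotent. Bass's formula [Bas72] then shows that $\liminf|A_N|/N^3=0$ would make $G_\rho$ virtually $\mathbb Z^k$ with $k\le2$. We excluded this, so $|A_N|\ge cN^3$. ∎

### 4.3 Dimension One

We attach to $F$ a set of about $|F|$ grids that changes little when $F$ changes little.

Form a rooted tree whose leaves are the points of $F$. Its internal vertices are the balls that occur as the smallest ball containing two distinct points of $F$, and they are ordered by inclusion. Each internal vertex has between $2$ and $p$ children, so the tree has at most $2|F|$ vertices.

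Let $\mathcal T(F)$ be the set of $(J+1)$-tuples of distinct leaves whose pairwise distances in the tree are at most $8Jp$. This construction has three properties.

*(i) $\gamma\mathcal T(F)=\mathcal T(\gamma F)$.* This holds because $\gamma$ is an isometry.

*(ii) $|\mathcal T(F)\triangle\mathcal T(F')|\le C|F\triangle F'|$.* Inserting a point attaches one leaf, possibly after subdividing one edge or adding a new root. This affects only tuples within a bounded distance of the change. There are boundedly many of these, because the degrees are bounded.

*(iii) If $|F|\ge4J$, then $|F|/2\le|\mathcal T(F)|\le C|F|$.* The upper bound follows from the bound on degrees. For the lower bound, repeatedly cut off a minimal descendant subtree with at least $8J$ vertices. This partitions the tree into at most $|F|/(4J)+1$ connected pieces, each with at most $8Jp$ vertices. The pieces containing at most $J$ points of $F$ contain at most $|F|/4+J\le|F|/2$ points in total. Every other point is the first entry of a tuple in $\mathcal T(F)$.

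We may assume $|F|\ge4J$, since $|\partial F|\ge1$. Choose $N\le C|F|^{1/3}$ with $|A_N|\ge2|\mathcal T(F)|$. All tuples in $\mathcal T(F)$ are grids, so (Av) applies by Lemma 4.4. For some $\gamma\in A_N$,
$$|F|/4\le|\mathcal T(\gamma F)\setminus\mathcal T(F)|\le C|\gamma F\triangle F|\le CN|\partial F|.$$
Thus $|\partial F|\ge c|F|^{2/3}$.

### 4.4 Dimension Two

Here nearby points of $F$ might lie on a curve, so we build the grids from the flows instead.

Let $N\ge N_0$ be a power of $p$. Put $I=\{0,N,\dots,JN\}$ and $n=(J+1)^2$. For $y\in F$, let $\tau(y)=(g^ty)_{t\in I^2}$. This is a grid with $n$ entries, all within distance $1/N$ of $y$.

Choose $\gamma\in A_N$ and $t\in N_0\{0,\dots,N-1\}^2$ uniformly and independently, and let $w=g^t\gamma$. Each entry of $w\tau(y)$ is the image of $y$ under an element of length at most $CN$. By (2) and averaging over $y$, there is a constant $C_1$ with the following property. If
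$$C_1N|\partial F|\le|F|,\tag{3}$$
then for some $y\in F$, all entries of $w\tau(y)$ lie in $F$ with probability at least $\frac34$. Assume (3) and fix such a $y$.

There are $N^2$ balls of radius $1/N$ in $\mathbb Z_p^2$. Conditioning on $\gamma$ and using (1), the point $wy$ lies in any given one with probability at most $C_2/N^2$.

Call a ball *heavy* if it contains more than $4C_2|F|/N^2$ points of $F$. There are at most $N^2/(4C_2)$ heavy balls. So $wy$ lies in a heavy ball with probability at most $\frac14$.

Since $w$ is an isometry, all entries of $w\tau(y)$ lie in the ball containing $wy$. With probability at least $\frac12$, therefore, $w\tau(y)$ is a tuple of points of $F$ inside one ball that is not heavy. There are at most $N^2(4C_2|F|/N^2)^n$ such tuples.

Conditioning on $t$ and using Lemma 4.4, each tuple has probability at most $1/|A_N|$. Hence
$$\frac12\le N^2\Big(\frac{4C_2|F|}{N^2}\Big)^n\frac{C}{N^3},\qquad\text{so}\qquad|F|\ge c_3N^{2+1/n}.$$

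Now choose the least admissible $N$ with $c_3N^{2+1/n}>|F|$. Then (3) must fail, and $N\le C|F|^{n/(2n+1)}$. We conclude that
$$|\partial F|\ge c|F|^{(n+1)/(2n+1)}.$$
The exponent exceeds $\frac12$, so the dichotomy is proved.

A flat orbit has at most quadratic growth, and is therefore recurrent [Woe00]. A wide orbit is infinite, and the argument of Lemma 2.4, with $x$ as the only halting state, shows that it is transient. This completes the proof of Theorem 1.2. ∎

## 5 Deciding Almost-Sure Termination

### 5.1 Affine Loops

Consider a purely probabilistic reversible loop with affine updates. Adding a constant coordinate gives $\Gamma\le\mathrm{GL}_D(\mathbb Q)$ with $D=d+1$. Write $x=(x_0,1)$.

Choose an odd prime $p$ that divides no denominator of the $\gamma_e^{\pm1}$. Let $\Gamma_0$ be the kernel of reduction modulo $p$. We can compute coset representatives, generators $w_1,\dots,w_r$ of $\Gamma_0$, and the span $W$ of $\Gamma_0x$.

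For $g\in\Gamma_0$ and $j\ne0$, we have the following, with $p$-adic absolute values.

- **(A1)** $|g^jy-y|=|j|\,|gy-y|$. Indeed, the binomial formula gives $g^j-I=jU(g-I)$ with $U\equiv I\pmod p$.
- **(A2)** $g=\exp(j^{-1}\log g^j)$ is a polynomial in $g^j$ over $\mathbb Q_p$. So $g$ preserves every $g^j$-invariant subspace, and commutes with every matrix that commutes with $g^j$.

To reject a loop whose orbit is not flat, we need a computable bound on $|R|$.

**Lemma 5.1.** *Given $b\ge1$, one can compute $K$ with the following property. If a finite $F\subseteq\Gamma_0x$ has $|F|>K$ and $|w_iF\triangle F|\le b$ for all $i$, then $\Gamma_0$ acts on $W$ as a cyclic group.*

*Proof.* By (A1), a point moved by $g\in\Gamma_0$ has an infinite $g$-orbit. So the points of $F$ moved by $g$ split into at most $|gF\setminus F|$ maximal *$g$-segments* $y,gy,\dots,g^jy$.

Take $K\ge1$. Then every point of $F$ is moved by some generator. So for some generator $w$, there is a $w$-segment $y_0,\dots,y_{n-1}$ with $n\ge|F|/(rb)$. Let $V$ be the span of the $w$-orbit of $y_0$. The number $\delta=|wy_t-y_t|>0$ does not depend on $t$.

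Fix a generator $v$. Since $\delta=|vwy_t-vy_t|$, some $g\in\{v,vw\}$ satisfies $|gy_t-y_t|\ge\delta$. Label $y_t$ by such a $g$ and by the $g$-segment containing $y_t$. There are at most $3b$ labels.

Let $N$ be the largest power of $p$ with $(3b+1)N\le n$. For each $0\le t<N$, two of the points $y_{t+iN}$, with $0\le i\le3b$, have the same label. So
$$g^jy_{t+iN}=y_{t+i'N}$$
for some $i\ne i'$ and some nonzero integer $j$ between $-|F|$ and $|F|$. By (A1), $|j|\,\delta\le|(i'-i)N|\,\delta$, so $N$ divides $j$. Since $|F|/N\le rbp(3b+1)$, the number of possible tuples $(g,i,i',j)$ has a computable bound.

If $K$ is large enough, van der Waerden's theorem gives $D$ equally spaced values of $t$ with the same tuple. By Cayley–Hamilton, the corresponding vectors $y_{t+iN}$ span a subspace invariant under a power of $w$. By (A2), this subspace is $V$. Hence $g^j=w^{(i'-i)N}$ on $V$.

By (A2) again, $g$ preserves $V$, and $\log g$ is a rational multiple of $\log w$ on $V$. The same follows for $v$. As $v$ was an arbitrary generator, $\Gamma_0$ preserves $V$ and acts on it as a finitely generated subgroup of $\mathbb Q$. Such a group is cyclic. Finally, $V=W$ because $V$ contains $y_0\in\Gamma_0x$. ∎

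We also use the algorithm of Babai et al. [BBC+96]. Given commuting invertible rational matrices $A_1,\dots,A_r,A$, it computes the affine lattice of all integer solutions of $A_1^{z_1}\cdots A_r^{z_r}=A$.

*Proof of Theorem 1.1(3).* We first claim that $(\Gamma,x)$ is flat exactly when the restriction $\Gamma_0|_W$ is abelian of rank at most two.

If it is, then it is torsion-free by (A1) and acts freely on $\Gamma_0x$, so the pair is flat. Conversely, suppose the pair is flat. Then a finite-index subgroup $\Gamma'\le\Gamma_0$ acts on $\Gamma'x$ as an abelian group of rank at most two. Every element of $\Gamma_0$ has a power in $\Gamma'$. By (A2), $\Gamma'x$ spans $W$ and $\Gamma_0|_W$ is abelian. Its rank is that of $\Gamma'|_W$, which proves the claim.

We can thus decide flatness by testing commutation and computing the lattice of relations.

*The orbit is not flat.* If the loop is AST, then $R$ is finite, by Theorem 1.2 and Lemma 2.4. The group $\Gamma_0|_W$ is not cyclic, so Lemmas 2.3, 2.2 and 5.1 give a computable bound on $|R|$. Explore $R$, and reject if the bound is exceeded. Otherwise, check that every state of $R$ can reach $H$.

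*The orbit is flat.* If $k=0$, the orbit graph is finite and we decide directly. Otherwise, compute the walker of Lemma 3.3.

To compute $H'=\pi^{-1}(H)$, we must solve equations $h^zx=y$. The commutative algebra generated by $\Gamma_0|_W$ has cyclic vector $x$. So at most one of its elements sends $x$ to $y$, and linear algebra finds that element. If it is invertible, the algorithm of [BBC+96] decides whether it equals some $h^z$, and finds $z$.

Let $\bar v$ be the stationary mean displacement of the walker.

If $\bar v=0$, observe the walker at its returns to a fixed location, ignoring $H'$. This gives a centred random walk of finite variance in dimension at most two, which is recurrent by the Chung–Fuchs theorem. Thus all states are recurrent, and every edge can be reversed by a directed path. The orbit graph is connected, so the chain is irreducible. The loop is AST exactly when $H'\ne\emptyset$.

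If $\bar v\ne0$, then (D) gives a computable $c$ such that $Y(q,z)=\langle\bar v,z\rangle+c(q)$ has the same positive expected increment at every state. When $H'$ is ignored, $Y\to\infty$ almost surely. Let $Y^*$ be the maximum of $Y$ on $H'$, or $-\infty$ if $H'$ is empty.

If $Y\le Y^*$ at all reachable states, the walker is AST. If a reachable state has $Y>Y^*$, then following edges that increase $Y$ leads arbitrarily far above $Y^*$. From there the walker escapes with positive probability. So failure of AST is semi-decidable. AST itself is semi-decidable by Theorem 1.1(2), and we run the two procedures in parallel. ∎

### 5.2 Limits of the Method

The following two propositions prove Theorem 1.1(4). In the first, the variables perform the same random walk under every scheduler, and the scheduler affects only the finite control.

**Proposition 5.2.** *AST is $\Sigma^0_1$-hard for two-dimensional walkers with one halting state.*

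*Proof.* Take a two-counter machine with counters $x,y$, initially zero. We list the *intended* edges of each action. They have zero displacement unless stated otherwise, and a location has one action unless stated otherwise. We describe the gadgets for $x$; those for $y$ are symmetric.

- The location $\mathsf{hub}$ leads to $\mathsf{start}$.
- The location $\mathsf{start}$ has three actions, leading to $\mathsf{zero}_x$, to $\mathsf{zero}_y$ and to the first instruction.
- An increment adds one to its counter and leads to the next instruction.
- The instruction "if $x=0$ go to $i$, else decrement $x$ and go to $j$" has edges to two new locations. The first has two actions, leading to $\mathsf{zero}_x$ and to $i$. The second has two actions: one leads to $\mathsf{pos}_x$, and the other decrements $x$ and leads to $j$.
- The location $\mathsf{zero}_x$ has self-loops changing $y$ by $\pm1$, and an edge to $\mathsf{end}$.
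- The location $\mathsf{pos}_x$ decrements $x$ and leads to a new location. That location has self-loops decrementing $x$ or changing $y$ by $\pm1$, and an edge to $\mathsf{end}$.
- The halting instruction has self-loops in all four directions, and an edge to $\mathsf{end}$. The location $\mathsf{end}$ has no intended edges.

Add to every action five edges to $\mathsf{hub}$, with displacements $(0,0)$, $(\pm1,0)$ and $(0,\pm1)$. Give each displacement total probability $\frac15$, shared equally among its edges. Discard locations unreachable from $\mathsf{hub}$. Start at $(\mathsf{hub},0,0)$ and halt at $(\mathsf{end},0,0)$.

Using only intended edges, a state at $\mathsf{zero}_x$ is forced exactly when $x=0$, and a state at $\mathsf{pos}_x$ exactly when $x>0$. So a state at $\mathsf{start}$ is forced in this way exactly when $x=y=0$ and the machine halts.

If the machine halts, then $(\mathsf{hub},0,0)$ is forced. The added edges then make all states forced. Under every scheduler, $(x,y)$ performs the lazy symmetric walk, which returns to the origin infinitely often. A finite variant for the states at the origin shows that the walker is AST.

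Conversely, if the walker is AST, some state at $\mathsf{hub}$ is forced. Take one with a derivation of least height. That derivation contains no other state at $\mathsf{hub}$, so it uses only intended edges. Hence the machine halts. ∎

**Proposition 5.3.** *For loops with arbitrary polynomial updates, AST is $\Pi^0_2$-complete. This holds even with one location, one action and one halting state.*

*Proof.* Membership holds for all programs with finite branching [MS25]. By the Davis–Putnam–Robinson–Matiyasevich theorem, it is $\Pi^0_2$-hard to decide, for an integer polynomial $P$, whether
$$\forall n\in\mathbb N\ \exists\mathbf m\in\mathbb N^j:\ P(n,\mathbf m)=0.$$
Put $P^*=v^{\deg P}P(u/v,\mathbf m)$, which is a polynomial in $(u,v,\mathbf m)$. Start with $(u,v,f,\mathbf m)=(0,1,1,\mathbf 0)$, halt when all variables are zero, and choose uniformly among
$$u:=u+fv,\qquad m_i:=m_i+1\ \ (1\le i\le j),\qquad(u,v,f,\mathbf m):=(uP^*,vP^*,0,\mathbf 0).$$

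The first use of the last update freezes the ratio $n=u/v$, and every $n\in\mathbb N$ occurs with positive probability. Each later use tests $P(n,\mathbf m)=0$ for an independent $\mathbf m$ whose distribution has full support. The loop halts exactly when a test succeeds. So it is AST exactly when the sentence holds. ∎

Consequently, no sound proof system with finite, decidably checkable proofs is complete for such loops.

## 6 Discussion: From Relative to Absolute Completeness

The rule of [MS25] applies to all programs with bounded choice, and leaves its premises to an oracle. Our rules apply to a restricted class and need no oracle. Enumerating their certificates finds a proof of AST whenever the loop is AST. Moreover, the supermartingale can always be taken to be the function $\log(r-\sqrt r)$, with a correction for the finite control, in suitable coordinates.

The main restrictions on the class cannot simply be removed. Proposition 5.3 shows this for reversibility. Branching on the data would admit Turing-complete counter machines. Halting on a hyperplane would include the Skolem problem, already for a single invertible linear update.

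We leave two questions open. The first is whether finite certificates exist when the control graph is not strongly connected. The second is whether AST is decidable for purely probabilistic reversible loops with nonlinear updates. With a single update, that question asks whether the orbit of a polynomial automorphism contains a given point, a nonlinear form of the problem solved by Kannan and Lipton [KL86].

## References

- [AGIR26] A. Abate, M. Giacobbe, S. Ichtchenko, D. Roy. Complete ω-regular supermartingale certificates. arXiv:2605.21134.
- [Bas72] H. Bass. The degree of polynomial growth of finitely generated nilpotent groups. *Proc. London Math. Soc.* 25, 1972.
- [BBC+96] L. Babai, R. Beals, J.-Y. Cai, G. Ivanyos, E. M. Luks. Multiplicative equations over commuting matrices. *SODA*, 1996.
- [BBE+10] T. Brázdil, V. Brožek, K. Etessami, A. Kučera, D. Wojtczak. One-counter Markov decision processes. *SODA*, 2010.
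- [Bel06] J. P. Bell. A generalised Skolem–Mahler–Lech theorem for affine varieties. *J. London Math. Soc.* 73, 2006; corrigendum, 2008.
- [BJ12] T. Bloom, T. G. F. Jones. A sum-product theorem in function fields. arXiv:1211.5493.
- [Cas76] J. W. S. Cassels. An embedding theorem for fields. *Bull. Austral. Math. Soc.* 14, 1976.
- [CS93] T. Coulhon, L. Saloff-Coste. Isopérimétrie pour les groupes et les variétés. *Rev. Mat. Iberoamericana* 9, 1993.
- [CX18] S. Cantat, J. Xie. Algebraic actions of discrete groups: the $p$-adic method. *Acta Math.* 220, 2018.
- [DW84] L. van den Dries, A. J. Wilkie. Gromov's theorem on groups of polynomial growth and elementary logic. *J. Algebra* 89, 1984.
- [EY09] K. Etessami, M. Yannakakis. Recursive Markov chains, stochastic grammars, and monotone systems of nonlinear equations. *J. ACM* 56, 2009.
- [GGH19] J. Giesl, P. Giesl, M. Hark. Computing expected runtimes for constant probability programs. *CADE*, 2019.
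- [GR12] Y. Guivarc'h, C. R. E. Raja. Recurrence and ergodicity of random walks on linear groups and on homogeneous spaces. *Ergodic Theory Dynam. Systems* 32, 2012.
- [JNS16] K. Juschenko, V. Nekrashevych, M. de la Salle. Extensions of amenable groups by recurrent groupoids. *Invent. Math.* 206, 2016.
- [KKM19] B. L. Kaminski, J.-P. Katoen, C. Matheja. On the hardness of analyzing probabilistic programs. *Acta Informatica* 56, 2019.
- [KL86] R. Kannan, R. J. Lipton. Polynomial-time algorithm for the orbit problem. *J. ACM* 33, 1986.
- [KMS26] A. B. Kordabad, R. Majumdar, S. Soudjani. Almost sure reachability in continuous-time stochastic systems. arXiv:2605.03595.
- [KMSS26] A. B. Kordabad, R. Majumdar, V. R. Sathiyanarayana, S. Soudjani. Complete certificates for long-run average costs. arXiv:2611.36435.
- [LMSS26] M. Labbadi, R. Majumdar, V. R. Sathiyanarayana, S. Soudjani. Formal reasoning about performance models. arXiv:2609.37728.
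- [MM05] A. McIver, C. Morgan. *Abstraction, Refinement and Proof for Probabilistic Systems*. Springer, 2005.
- [MPW16] M. Menshikov, S. Popov, A. Wade. *Non-homogeneous Random Walks*. Cambridge University Press, 2016.
- [MS25] R. Majumdar, V. R. Sathiyanarayana. Sound and complete proof rules for probabilistic termination. *POPL*, 2025.
- [NPR16] R. Niskanen, I. Potapov, J. Reichert. Undecidability of two-dimensional robot games. *MFCS*, 2016.
- [Poo14] B. Poonen. $p$-adic interpolation of iterates. *Bull. London Math. Soc.* 46, 2014.
- [PPS13] Y. Peres, S. Popov, P. Sousi. On recurrence and transience of self-interacting random walks. *Bull. Braz. Math. Soc.* 44, 2013.
- [Sol05] J. Solymosi. On sum-sets and product-sets of complex numbers. *J. Théor. Nombres Bordeaux* 17, 2005.
- [Woe00] W. Woess. *Random Walks on Infinite Graphs and Groups*. Cambridge University Press, 2000.
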